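# Critical core mass for the confinement of massive point vortices in a binary mixture of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much core mass $N$ identical corotating massive point vortices can carry inside a rigid circular boundary. Earlier thresholds describe the loss of particular symmetric orbits, whereas ours apply to every initial condition. Let $\mu$ be the ratio of the total core mass to the mass of the host condensate, and let $\mu_N$ be the largest ratio at which a regular necklace can precess. For $N=2$, $N=3$ and all $N\ge120$, we prove that $\mu_N$ is the exact confinement threshold. Above it, every motion reaches the wall within a time bounded independently of the initial data. For the remaining $N$ we prove the same conclusion above $N/(N+1)$. For every $N\ge2$ we also find the exact threshold for confinement within any radius up to that of the critical necklace. Finally, energetically stable rotation is impossible for $\mu>1/2$, and it occurs for each $\mu<1/2$ when $N$ is large. The proofs combine a virial identity with an extremal inequality for finite Blaschke products.

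## I. Introduction

A point vortex in an ideal fluid has no inertia and obeys a first-order equation of motion. In an immiscible mixture of two Bose-Einstein condensates, atoms of one species can fill the vortex cores of the other, and the equation becomes second order [1,2]. Similar equations occur in classical hydrodynamics [3].

Richaud, Penna and Fetter [2] derived this massive point-vortex model from a variational Lagrangian and applied it to a circular container. They showed that heavy cores prevent uniform precession. A single vortex cannot precess when the mass ratio $\mu$ exceeds $1/2$, and a symmetric pair cannot when $\mu$ exceeds about $0.45$.

Later work treated other traps [4] and annular domains [5]. Chaika, Richaud and Yakimenko [6], whose study is closest to ours, considered regular necklaces of $N$ massive vortices in a disk and the critical mass above which no such necklace can precess. Instabilities of necklaces were examined in Ref. [7], and general configurations were analyzed for small mass in Ref. [8].

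The large-mass thresholds in these studies concern one vortex or a symmetric family of orbits. For $N\ge2$, the loss of that family does not settle the fate of the system, because asymmetric, oscillating or chaotic motions might survive. We know of no earlier result that excludes them. Here we exclude them all, at the exact threshold for $N=2,3$ and $N\ge120$, and at a larger explicit threshold otherwise.

Section II recalls the model and derives the virial identity. Section III states the critical-mass theorem and proves all of it except the case $N\ge120$, which occupies Sec. IV. Section V treats stable confinement, and Sec. VI gives conclusions and open questions.

## II. Massive point-vortex model

### A. Lagrangian description

Consider $N\ge2$ positive vortices at complex positions $z_j$ in the unit disk $\mathbb D$. We use the dimensionless units of Ref. [2]. Each vortex has mass $m=\mu/N$, where $\mu=M_b/M_a$ is the ratio of the total masses of the core and host species. The Lagrangian is

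$$
L=\sum_j\Big[\frac m2|\dot z_j|^2-\operatorname{Im}(\bar z_j\dot z_j)\Big]-E,
$$

$$
E=\sum_j\ln(1-|z_j|^2)+\sum_{j<k}\ln\frac{|1-z_j\bar z_k|^2}{|z_j-z_k|^2}.\tag{1}
$$

The equations of motion are $m\ddot z_j=2i\dot z_j+F_j$, with

$$
F_j=-2\frac{\partial E}{\partial\bar z_j}=\sum_{k\ne j}\frac{2}{\bar z_j-\bar z_k}+\sum_k\frac{2z_k}{1-\bar z_jz_k}.\tag{2}
$$

Write $I=\sum_j|z_j|^2$. The conserved energy and canonical angular momentum are

$$
H=\frac m2\sum_j|\dot z_j|^2+E,\qquad \ell=m\sum_j\operatorname{Im}(\bar z_j\dot z_j)-I .
$$

The pair terms in Eq. (1) are positive. Hence, whenever all $|z_j|\le R<1$, conservation of $H$ bounds the speeds from above and the mutual distances from below. Such states form a compact set. A solution can therefore end at a finite time only if $\max_j|z_j|\to1$, and we then say that it *reaches the wall*.

### B. Virial identity

Define

$$
s_n=\sum_jz_j^n,\qquad P=\sum_{n\ge1}|s_n|^2,
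$$

so that $\sum_{j,k}(1-z_j\bar z_k)^{-1}=N^2+P$. By Eq. (2), the virial of the forces is

$$
W=\operatorname{Re}\sum_j\bar z_jF_j=N(N-1)+2P.\tag{3}
$$

Differentiating $I$ twice and completing the square gives

$$
\frac m2\ddot I=m\sum_j\Big|\dot z_j-\frac{iz_j}{m}\Big|^2+W-\frac Im.\tag{4}
$$

This is the virial theorem in the Larmor frame. The same balance underlies Brillouin's limit for a magnetically confined charge cloud [9].

Suppose that the inequality

$$
W\ge\frac{N}{\mu_*}\,I\tag{5}
$$

holds along a solution for $0\le t\le T$, with a constant $\mu_*<\mu$. Then $W-I/m\ge(1-\mu_*/\mu)N(N-1)$, and Eq. (4) gives

$$
\ddot I\ge\omega^2\equiv2N^2(N-1)(\mu-\mu_*)/\mu^2 .
$$

Since $0\le I<N$, we have $\omega^2T^2/4\le I(0)+I(T)-2I(T/2)\le2N$. Therefore

$$
T\le T(\mu_*)\equiv\frac{2\mu}{\sqrt{N(N-1)(\mu-\mu_*)}}.\tag{6}
$$

The dynamical problem is thus reduced to finding the best constant in the static inequality (5).

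## III. Critical core mass

### A. Necklaces and the main result

For a regular $N$-gon of radius $r$ centered at the origin, symmetry gives $F_j=\kappa(r)z_j$. With $Y=r^{2N}$, Eq. (3) yields

$$
r^2\kappa(r)=N-1+\frac{2NY}{1-Y}.\tag{7}
$$

The necklace precesses at a frequency $\Omega$ if $m\Omega^2-2\Omega+\kappa(r)=0$. A real root exists exactly when $\mu\le N/\kappa(r)$, as is known [2,6].

Differentiation of Eq. (7) shows that $\kappa'(r)\le0$ precisely when

$$
\frac{2N^2Y}{(1-Y)^2}\le r^2\kappa(r),\tag{8}
$$

or equivalently $(N+1)Y^2+2(N^2-1)Y\le N-1$. Thus $\kappa$ has a unique minimum $\kappa_N$, at a radius $r_N$. Writing $x=r_N^2$ and $y=x^N$, we find

$$
y=\sqrt{(N-1)^2+\frac{N-1}{N+1}}-(N-1),\qquad
\mu_N\equiv\frac N{\kappa_N}=\frac{x(1-y)^2}{2Ny}.\tag{9}
$$

For example, $\mu_2\approx0.454$, $\mu_3\approx0.525$ and $\mu_4\approx0.578$. For large $N$,

$$
\mu_N=1-\frac{\ln 2N}{N}+O\Big(\frac{\ln^2N}{N^2}\Big).
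$$

For $\mu\le\mu_N$, the necklace of radius $r_N$ is a permanently confined motion. Our main result is the converse.

**Theorem 1.** Let $N\ge2$.

**(a)** If $N=2$, $N=3$ or $N\ge120$, and $\mu>\mu_N$, then every solution reaches the wall within the time $T(\mu_N)$. For these $N$, a permanently confined motion exists if and only if $\mu\le\mu_N$.

**(b)** For every $N$, if $\mu>N/(N+1)$, then every solution reaches the wall within the time $T(N/(N+1))$.

**(c)** For every $N$ and every $0<r\le r_N$, a motion that stays forever in $|z_j|\le r$ exists if and only if $\mu\le N/\kappa(r)$.

By Sec. II, it suffices to establish Eq. (5) with the appropriate constant in each case.

### B. Two and three vortices

Put $x_j=|z_j|^2$ and $u=I/N$. We show for $N=2,3$ that

$$
N^2+P\ge\frac{N^2}{1-u^N}.\tag{10}
$$

Equations (3) and (7) then give $W\ge\kappa(\sqrt u)I\ge\kappa_NI$, which proves part (a) for these $N$.

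For two vortices, convexity and $\sqrt{x_1x_2}\le u$ give

$$
4+P\ge\frac1{1-x_1}+\frac1{1-x_2}+\frac2{1+\sqrt{x_1x_2}}
\ge\frac2{1-u}+\frac2{1+u}=\frac4{1-u^2}.
$$

For three vortices, take $|\zeta|<1$ and $0<c\le1$, and set $d=|1-\zeta|^2$. Then

$$
\begin{aligned}
\operatorname{Re}\frac1{1-\zeta}-c\operatorname{Re}\zeta
&=\frac{1-c-c|\zeta|^2}{2}+\frac{1-|\zeta|^2}{2d}+\frac{cd}2\\
&\ge\frac{1-c-c|\zeta|^2}{2}+\sqrt{c(1-|\zeta|^2)}.
\end{aligned}
$$

Sum this over $\zeta=z_j\bar z_k$ with $j\ne k$, and add the diagonal terms $1/(1-x_j)$. We have

$$
\sum_{j\ne k}z_j\bar z_k=|s_1|^2-3u\ge-3u,\qquad \sum_{j<k}x_jx_k\le3u^2 .
$$

With $u_{jk}=(x_j+x_k)/2$, we also have $x_jx_k\le u_{jk}^2$ and $\sum_j(1-x_j)^{-1}\ge\sum_{j<k}(1-u_{jk})^{-1}$. Hence

$$
9+P\ge3-3c(1+u+u^2)+\sum_{j<k}\chi(u_{jk}),\qquad
\chi(v)=\frac1{1-v}+2\sqrt{c(1-v^2)}.
$$

On $[0,1)$ we have $\chi''=2(1-v)^{-3}-2\sqrt c\,(1-v^2)^{-3/2}\ge0$, so the last sum is at least $3\chi(u)$. The choice $c=(1-u^2)/(1+u+u^2)^2$ gives

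$$
9+P\ge3+\frac3{1-u}+\frac{3(1-u^2)}{1+u+u^2}=\frac9{1-u^3},
$$

which is Eq. (10).

### C. Any number of vortices

The stream function of the vortices and their images is proportional to $\ln|B|$, where

$$
B(z)=e^{i\gamma}\prod_j\frac{z-z_j}{1-\bar z_jz}=\sum_{n\ge0}\beta_nz^n
$$

is a finite Blaschke product (see Ref. [10] for the standard properties used below). Choose $\gamma$ so that $B(0)=a\equiv\prod_j|z_j|$. Angle brackets denote averages over $z=e^{i\theta}$, and $\|\cdot\|$ is the associated $L^2$ norm.

On the unit circle $B=e^{i\varphi(\theta)}$, and $\varphi'$ is a sum of Poisson kernels:

$$
\varphi'=N+2\operatorname{Re}\sum_{n\ge1}\bar s_ne^{in\theta}.
$$

Parseval's identity therefore gives

$$
\sum|\beta_n|^2=1,\qquad\sum n|\beta_n|^2=N,\qquad\sum(n-N)^2|\beta_n|^2=2P.\tag{11}
$$

We also use the algebraic identity

$$
\frac1{n+1}=\frac1{N+1}-\frac{n-N}{(N+1)^2}+\frac{(n-N)^2}{(n+1)(N+1)^2}.\tag{12}
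$$

*Proof of part (b).* The mean of $\ln|B|^2$ on the circle $|z|=\rho$ is $\sum_j\ln\max(\rho^2,|z_j|^2)$. Integrating over $\rho^2$ and using concavity of the logarithm, we obtain

$$
I-N=\frac1\pi\int_{\mathbb D}\ln|B|^2\,d^2z\le\ln\sum_n\frac{|\beta_n|^2}{n+1}.
$$

Equations (11) and (12) then imply

$$
I\le N-\ln(N+1)+\ln\Big(1+\frac{2P}{N+1}\Big).\tag{13}
$$

In particular, $(N+1)I\le N(N+1)-(N+1)\ln(N+1)+2P$. For $N\ge4$ we have $(N+1)\ln(N+1)\ge2N$, so that $(N+1)I\le W$. For $N=2,3$, the same inequality follows from Sec. III B because $\mu_N<N/(N+1)$. This proves (b).

We next separate $P$ into a necklace contribution and a nonnegative remainder. The function

$$
C=\frac{B-a}{1-aB}=\sum_{n\ge1}c_nz^n
$$

is a Blaschke product of degree $N$ with $C(0)=0$. The vortices are the solutions of $C(z)=-a$. On the circle write $C=e^{i\psi}$ and $g=\psi'-N$. Then

$$
\varphi'=(N+g)\,p(\psi),\qquad p(\psi)=\frac{1-a^2}{|1+ae^{i\psi}|^2}\ge\frac{1-a}{1+a}.
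$$

For a continuous periodic function $k(\psi)$ with mean $\bar k$, we have $\langle k(\psi)\rangle=\bar k$, because $\langle C^n\rangle=0$ for $n\ne0$. A change of variables gives $\langle\psi'k(\psi)\rangle=N\bar k$, and hence $\langle g\,k(\psi)\rangle=0$.

Apply these facts to $k=p^2$, whose mean is $(1+a^2)/(1-a^2)$. Since $\langle\varphi'^2\rangle=N^2+2P$, we find

$$
P=\frac{N^2a^2}{1-a^2}+\delta,\qquad\delta=\tfrac12\langle g^2p^2\rangle\ge0.\tag{14}
$$

The lower bound on $p$ also gives

$$
\|g\|^2\le2K(a)\,\delta,\qquad K(a)=\Big(\frac{1+a}{1-a}\Big)^2.\tag{15}
$$

*Proof of part (c).* Suppose that all $|z_j|\le r\le r_N$. Numbers $v_j\in[0,1]$ satisfy $\sum_j(1-v_j)\ge1-\prod_jv_j$. Taking $v_j=|z_j|^2/r^2$ gives $I\le r^2(N-1+a^2/Y)$. By Eq. (14),

$$
W-\kappa(r)I\ge N(N-1)+\frac{2N^2a^2}{1-a^2}-r^2\kappa(r)\Big(N-1+\frac{a^2}Y\Big).
$$

The right side vanishes at $a^2=Y$. By Eq. (8), it is nonincreasing in $a^2$ on $[0,Y]$, so it is nonnegative there. Equation (6) now excludes confinement for $\mu>N/\kappa(r)$. For $\mu\le N/\kappa(r)$, the necklace of radius $r$ provides a confined motion.

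## IV. Sharp threshold for many vortices

When all radii are equal, Eq. (14) already gives Eq. (10). That special case also follows from the universal optimality of regular polygons on a circle [11].

The difficulty comes from unequal radii. Equation (14) controls the geometric mean of the $|z_j|^2$, but Eq. (5) involves their arithmetic mean, which is larger. We must show that the remainder $\delta$ pays for the difference. To do so, we embed the configuration in the family of all level sets of $C$.

### A. Averaging over level sets

For $w\in\mathbb D$, define

$$
S(w)=\sum_{C(z)=w}|z|^2,\qquad G(w)=S(w)-N|w|^{2/N},
$$

counting the $N$ roots with multiplicity. Thus $S(-a)=I$. The Blaschke product $(C-w)/(1-\bar wC)$ equals $-w$ at the origin, so the moduli of these roots have product $|w|$. The arithmetic-geometric mean inequality gives $G\ge0$.

Away from the finitely many critical values of $C$, the function $S$ is a sum of squared moduli of analytic functions. Since it is continuous, it is subharmonic throughout $\mathbb D$. For the same reason, $|w|^{-2/N}S$ is subharmonic on $\mathbb D\setminus\{0\}$.

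The map $C$ covers the disk $N$ times, so

$$
\frac1\pi\int_{\mathbb D}S\,d^2w=\frac1\pi\int_{\mathbb D}|zC'|^2\,d^2z=\sum_n\frac{n^2|c_n|^2}{n+1}.
$$

Use $n^2/(n+1)=n-1+1/(n+1)$, Eq. (12), and the first two identities (11) for $C$. Subtracting the average $N^2/(N+1)$ of $N|w|^{2/N}$ leaves

$$
\frac1\pi\int_{\mathbb D}G\,d^2w=\frac{\Gamma}{(N+1)^2},\qquad
\Gamma\equiv\sum_{n\ge1}\frac{(n-N)^2}{n+1}|c_n|^2.\tag{16}
$$

This average yields two bounds on $I$.

*First bound.* Let $0<a<1/2$. The map $w=-a\,v^{N/(N+1)}$ sends the disk $|v-1|<1$ conformally into $\mathbb D\setminus\{0\}$, and

$$
d^2v=\Big(\frac{N+1}N\Big)^2\frac{|w|^{2/N}}{a^{2+2/N}}\,d^2w .
$$

Apply the mean-value inequality in $v$ to the nonnegative subharmonic function $|w|^{-2/N}G$. The powers of $|w|$ cancel, and Eq. (16) gives

$$
I\le Na^{2/N}+\frac{\Gamma}{N^2a^2}.\tag{17}
$$

*Second bound.* Let $\nu(\xi)$ be the mean of $|w|^{2/N}$ over the disk of unit radius centered at $\xi$. Its Laplacian is $4/N^2$ times the mean of $|w|^{2/N-2}$. This integrand is radially decreasing, so its mean is largest at $\xi=0$, where it equals $N$.

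It follows that $|\xi|^2/N-\nu(\xi)$ is radial and subharmonic, and hence smallest at the origin. Therefore

$$
\nu(\xi)\le\frac N{N+1}+\frac{|\xi|^2}N .
$$

Now apply the mean-value inequality to $S$ on the disk $|w+a|<b$, where $a+b<1$. Equation (16) gives

$$
I\le b^{2/N}\Big(\frac{N^2}{N+1}+\frac{a^2}{b^2}\Big)+\frac{\Gamma}{N^2b^2}.\tag{18}
$$

### B. Estimate of $\Gamma$

Let $D=-i\partial_\theta$. On the circle, $DC=(N+g)C$, so $gC=\sum_n(n-N)c_nz^n$. The immediate bound $\Gamma\le\|g\|^2/2$ is too weak for our purpose. We gain almost a factor of two from the fact that $g$ is real.

Define

$$
f=\sum_{n\ge1}f_nz^n,\qquad f_n=\frac{n-N}{n+1}c_n,\qquad h=C\bar f .
$$

Then $(D+1)f=gC$, and

$$
\Gamma=\sum_{n\ge1}(n+1)|f_n|^2=\langle gh\rangle,\qquad\|f\|^2\le\Gamma/2 .
$$

Using $D\bar f=-\overline{Df}$, we obtain $Dh=(N+1+g)h-g$. Multiply by $h$ and average. Since $\langle hDh\rangle=0$,

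$$
(N+1)\langle h^2\rangle=\Gamma-\langle gh^2\rangle.\tag{19}
$$

The Cauchy-Schwarz inequality, applied to each Taylor coefficient of $f^2$, gives $\|f^2\|^2\le\Gamma^2\max_{k\ge2}w_k$, where

$$
w_k=\sum_{n=1}^{k-1}\frac1{(n+1)(k-n+1)}=\frac2{k+2}\sum_{n=2}^k\frac1n .
$$

This sequence increases up to $w_5=11/30$ and decreases afterward. Hence $|\langle gh^2\rangle|\le\|g\|\,\|f^2\|\le0.61\,\|g\|\,\Gamma$.

Because $g$ is real,

$$
\Gamma^2=\langle g\operatorname{Re}h\rangle^2\le\tfrac12\|g\|^2\big(\|f\|^2+\operatorname{Re}\langle h^2\rangle\big).
$$

Inserting Eq. (19) and then Eq. (15), we arrive at

$$
\Gamma\le K(a)\,\delta\,\Big[\frac12+\frac{1+0.61\|g\|}{N+1}\Big].\tag{20}
$$

### C. Proof of Theorem 1(a) for $N\ge120$

The quadratic equation for $y$ can be written as $1/y=(N+1)[2+y/(N-1)]$. Thus

$$
2(N+1)<1/y<2.001(N+1).
$$

Since $N^{-1}\ln[2.001(N+1)]$ decreases with $N$, evaluation at $N=120$ gives

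$$
y<\tfrac1{242},\qquad x>0.9552,\qquad x(1-y)>0.95,\qquad x(1-y)^2>0.947.\tag{21}
$$

Set

$$
P_*=\frac{N^2y}{1-y}<\frac N2,\qquad
\lambda=\frac{\kappa_N}2=\frac{N^2y}{x(1-y)^2}<\frac N{1.9}.
$$

The critical necklace satisfies $N(N-1)+2P_*=\kappa_NNx$. Suppose that some configuration has $W<\kappa_NI$, or equivalently

$$
P-P_*<\lambda(I-Nx).\tag{22}
$$

We derive a contradiction in three steps.

*Step 1: preliminary bounds.* Put $\sigma=2P/(N+1)$. Equation (13) and $N(1-x)\le\ln(1/y)$ give $I-Nx<0.694+\ln(1+\sigma)$. Equation (22) then implies

$$
\sigma<1+1.053\,[0.694+\ln(1+\sigma)].
$$

At $\sigma=3.3$ the right side is below $3.27$, and its slope is less than one from there on. Hence $\sigma<3.3$, that is, $P<1.65(N+1)$.

By Eq. (14), $a^2\le P/N^2$, so $a<0.118$ and $K(a)<1.61$. Equation (15) and $\delta\le P$ give $\|g\|<2.31\sqrt{N+1}$. The bracket in Eq. (20) is therefore below $\frac12+\frac1{121}+\frac{1.41}{11}<0.637$.

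*Step 2: the remainder controls $\Gamma$.* Let $\eta=0.86$ and $b=\sqrt{\eta y}$. Then $b<0.05962$ and $K(b)<1.27$. The function $K(a)$ is increasing, while $K(a)/a^2$ is decreasing for $a<\sqrt2-1$. Whether $a<b$ or $a\ge b$, it follows that

$$
\frac{\Gamma}{N^2\max(a,b)^2}\le\frac{0.637\times1.27}{0.86}\,\frac{\delta}{N^2y}\le0.941\,\frac\delta{N^2y}\le\frac\delta\lambda.\tag{23}
$$

The last inequality uses Eq. (21).

*Step 3: contradiction.* Put $A=a^2/y$. Equation (14) and the convexity of $v/(1-v)$ give $P-P_*\ge\lambda x(A-1)+\delta$. Thus Eq. (22) requires

$$
I>x(N-1+A)+\delta/\lambda.\tag{24}
$$

If $A\ge\eta$, then $a\ge b$. Equations (17) and (23) give

$$
I\le NxA^{1/N}+\delta/\lambda\le x(N-1+A)+\delta/\lambda,
$$

contrary to Eq. (24).

If $A<\eta$, Eqs. (18) and (23) give

$$
I\le x\,\eta^{1/N}\Big(\frac{N^2}{N+1}+\frac A\eta\Big)+\frac\delta\lambda .
$$

This contradicts Eq. (24) provided that $\eta^{1/N}[N^2/(N+1)+A/\eta]\le N-1+A$. The left side has slope $\eta^{1/N-1}>1$ in $A$, so it suffices to check $A=\eta$. There,

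$$
\eta^{1/N}\Big(N+\frac1{N+1}\Big)\le N+\ln\eta+\frac{\ln^2\eta}{2N}+\frac1{N+1}<N-0.142<N-1+\eta .
$$

Both cases are impossible, so $W\ge\kappa_NI$ for every configuration. This completes the proof of Theorem 1. ∎

## V. Stable confinement

Theorem 1 concerns the existence of confined motion, whether stable or not. Energetic stability leads to a different threshold.

For any $\Omega$, put $\kappa=2\Omega-m\Omega^2\le1/m$. The conserved energy in the rotating frame is

$$
H-\Omega\ell=\frac m2\sum_j|\dot z_j-i\Omega z_j|^2+U,\qquad U=E+\frac\kappa2I.\tag{25}
$$

Critical points of $U$ are configurations that rotate rigidly at frequency $\Omega$. Such a rotation is *energetically stable* if the configuration is a local minimum of $U$. No symmetry is assumed.

**Theorem 2.** Let $N\ge2$.

**(a)** If $\mu>1/2$, no energetically stable rotation exists.

**(b)** If

$$
\mu<\frac{N}{2(1+\sqrt{N-1})^2},\tag{26}
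$$

an energetically stable rotation exists. Moreover, a nonempty open set of initial data remains at a positive distance from the wall for all time.

*Proof of part (a).* Translate all vortices by $\xi$. The distances $|z_j-z_k|$ do not change, and at $\xi=0$

$$
\frac{\partial^2U}{\partial\xi\,\partial\bar\xi}=\frac{\kappa N}2-\sum_{j,k}\frac1{(1-z_j\bar z_k)^2}
=\frac{\kappa N}2-N^2-\sum_{n\ge1}(n+1)|s_n|^2 .
$$

At a local minimum this is nonnegative. Hence $1/m\ge\kappa\ge2N$, which means $\mu\le1/2$.

*Proof of part (b).* We adapt the maximum-principle argument that locates weighted Fekete points [12]. Take $\Omega=\kappa=1/m$ and define

$$
q(r)=\ln(1-r^2)+\frac\kappa2r^2,\qquad Q(r)=q(r)-(N-1)\ln r^2 .
$$

The maximum of $dQ/d(r^2)$ is $\kappa/2-(1+\sqrt{N-1})^2$, which is positive by Eq. (26). We can therefore choose $0<\rho<R<1$ with $Q(\rho)<Q(R)$.

On the compact set where all $|z_j|\le R$, the function $U$ is lower semicontinuous, with value $+\infty$ at collisions. It therefore has a minimizer. Suppose that a minimizer has $|z_1|=R$, and let

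$$
\Phi(z)=\sum_{k\ge2}\ln\frac{|1-z\bar z_k|^2}{|z-z_k|^2},\qquad c=\Phi(z_1)+q(R).
$$

Minimality with respect to $z_1$ gives $\Phi(z)+q(\rho)\ge c$ on $|z|=\rho$. The mean of $\Phi$ on this circle is at most $-(N-1)\ln\rho^2$, so $c\le Q(\rho)$.

The function

$$
\Phi(z)+(N-1)\ln|z|^2-[c-Q(\rho)]\frac{\ln|z|}{\ln\rho}
$$

is superharmonic in the annulus $\rho<|z|<1$. It vanishes on the outer circle and is nonnegative on the inner one, so it is nonnegative at $z_1$. Since $0<\ln R/\ln\rho<1$ and $c\le Q(\rho)$, we obtain

$$
c-Q(R)\ge[c-Q(\rho)]\frac{\ln R}{\ln\rho}\ge c-Q(\rho).
$$

This contradicts $Q(\rho)<Q(R)$.

Every minimizer is thus interior and gives an energetically stable rotation. The minimum $U_\partial$ of $U$ over configurations with $\max_j|z_j|=R$ is strictly larger than the interior minimum. By Eq. (25), the states with all $|z_j|<R$ and $H-\Omega\ell<U_\partial$ form a nonempty open set that no solution can leave. ∎

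The right side of Eq. (26) tends to $1/2$ as $N\to\infty$. The constant in part (a) therefore cannot be replaced by any smaller constant independent of $N$.

## VI. Conclusions and outlook

Reference [2] found that a symmetric pair ceases to precess at $\mu\approx0.45$. We have shown that the same value marks the disappearance of every confined two-vortex motion. The necklace threshold $\mu_N$ has this meaning also for three vortices and for all $N\ge120$. For any $N\ge2$, cores whose total mass is at least that of the host condensate always drive a vortex to the wall.

For many vortices, the results distinguish three regimes of the mass ratio:

- For fixed $\mu<1/2$ and large $N$, an open set of motions is trapped forever.
- For $1/2<\mu\le\mu_N$, confined motions exist, but no rigid rotation is energetically stable.
- For $\mu>\mu_N\approx1-\ln(2N)/N$, every motion reaches the wall within the time (6).

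We have not determined the exact threshold for $4\le N\le119$. There we prove that it lies between $\mu_N$ and $N/(N+1)$, and that above $\mu_N$ every motion leaves the disk of radius $r_N$. We expect Eq. (10) to hold for all $N$, which would close this gap. It also remains open whether gyroscopic effects can confine a set of initial data of positive measure when $1/2<\mu\le\mu_N$.

All statements here concern the point-vortex model with equal masses and circulations. That model omits sound and core deformation, and it ceases to apply when a core touches the boundary. Gross-Pitaevskii calculations for a single filled vortex in a harmonic trap show instability at considerably smaller mass ratios [13]. It would be useful to learn how closely mixtures with small, heavy cores in a box trap approach the thresholds found here.
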